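\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newcommand{\fk}{\mathfrak k}\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}\newcommand{\IC}{\mathbb C}
\newcommand{\hil}{\mathcal H}\newcommand{\cy}{\mathcal Y}
\newcommand{\sY}{\mathsf Y}\newcommand{\sx}{\mathsf x}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theo}{Theorem}\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}\newtheorem{rema}{Remark}

\begin{document}

\title{Quantum principal bundles over arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every principal $SU(n)$-bundle over a closed manifold is the
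classical limit of quantum principal bundles with structure quantum group
$SU_q(n)$, $q$ real. The deformed total space is a $C^*$-algebra containing a
dense faithfully flat Hopf-Galois extension. Its norms and commutators converge
to those given by a smooth Poisson structure on the bundle, and the deformed
base is faithfully represented by matrix algebras attached to symplectic leaves.The Poisson structure is obtained for every compact semisimple group: every
principal bundle is a Poisson principal bundle for the standard Poisson-Lie
structure. No symmetry and no condition on characteristic classes is required.

\medskip\noindent MSC: 58B34, 46L65, 53D17, 16T05.\\
Keywords: Quantum Principal Bundles, Poisson-Lie Groups, Hopf-Galois Extensions,
Strict Quantization.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the existence of quantum principal bundles. Given a
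principal bundle $P\to M$, can one deform $P$ and $M$ so that the structure group
becomes its Drinfeld-Jimbo quantum group? For $SU(n)$ and closed $M$ we prove
that one always can.

The known examples have been found one family at a time. The $q$-monopole
\cite{BM} is a quantum homogeneous space. The instanton was much harder. After
the coalgebra bundle of \cite{BCT}, Landi, Pagani and Reina \cite{LPR} obtained a
Hopf-Galois deformation of $S^7\to S^4$ with structure group $SU_q(2)$. Their
construction rests on a special matrix of generators, and they point out that it
does not reach other charges. Gluing over a suspension \cite{Pf} needs a quantum
transition function as input. The twists of \cite{ABPS} deform the base through
a given symmetry of the bundle, or deform the structure group by a cocycle. If
the base is left classical, locally trivial quantum bundles reduce to the group
of classical points \cite{Du}, here a maximal torus. So in general the base must
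be deformed too, and nothing in the data says how.

The difficulty is already present at first order. There one needs a Poisson
structure on $P$ for which the action of the Poisson-Lie group is a Poisson map.
Such structures are studied in \cite{Se,MW}, and their formal quantization in
\cite{Ha}, but there they are part of the hypotheses. Our first result removes
this hypothesis.

\begin{theo}\label{t1}
Let $K$ be a compact connected semisimple Lie group with its standard Poisson-Lie
structure, and let $P\to M$ be a principal $K$-bundle over a closed manifold. Then
$P$ carries a smooth Poisson structure $\pi$ for which the action $P\times K\to P$
is a Poisson map.
\end{theo}

The idea is to take a generic section of the adjoint bundle. Where it is regular,
$P$ reduces to the torus and the constant $r$-matrix can be used along the fibres.
Across each singular stratum we insert a copy of the canonical dynamical
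$r$-matrix \cite{EV,AM,BFP} of a Levi subgroup, with the dynamical variable running
off to infinity at a finite distance. This cuts $M$ into cells. The main point is
that the pieces join smoothly.

For $SU(n)$ the cells can be quantized explicitly. We write $q=e^\hbar$ with
$\hbar\ge0$, which loses nothing since $SU_q(n)\simeq SU_{1/q}(n)$.

\begin{theo}\label{t2}
Let $P\to M$ be a principal $SU(n)$-bundle over a closed manifold, with the
Poisson structure constructed for Theorem~\ref{t1}. There are a $*$-algebra
$\mathcal A$ and, for each $\hbar\ge0$, a $*$-homomorphism $Q_\hbar$ of $\mathcal A$
onto a dense subalgebra $A(P_q)$ of a unital $C^*$-algebra $C(P_q)$, with the
following properties.
\begin{enumerate}
\item[(a)] $C(P_1)=C(P)$ and $A(P_1)\subset C^\infty(P)$. For all $a,b,c\in\mathcal A$,
as $\hbar\to0$,
$$\|Q_\hbar a\|\to\|Q_0a\|_\infty ,\qquad
\Big\|\frac{[Q_\hbar a,Q_\hbar b]}{i\hbar}-Q_\hbar c\Big\|\to
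\|\{Q_0a,Q_0b\}-Q_0c\|_\infty .$$
\item[(b)] $SU_q(n)$ coacts on $A(P_q)$ and $C(P_q)$, by formulae on generators
which at $\hbar=0$ give the action on $P$. For every $\hbar>0$, $A(P_q)$ is a
faithfully flat $A(SU_q(n))$-Hopf-Galois extension of its coinvariants $A(M_q)$.
\item[(c)] For $\hbar>0$ the coinvariant algebra $C(M_q)\subset C(P_q)$ has a
separating family of finite dimensional irreducible representations. They act on
the Borel-Weil spaces of the integral symplectic leaves of $M$, which are
coadjoint orbits.
\end{enumerate}
\end{theo}

Limit conditions such as (a) do not by themselves control the size of a
quantization \cite{Li}. This is the role of (c).

The quantum bundle over a cell is a matrix with one classical and one quantum
index. Matrices with dynamical exchange relations of this type go back to
\cite{AF,HIOPT}. What we need is that the relations hold uniformly, up to the
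walls of the Weyl chamber and out to infinity. The cells are then assembled into
a rectangular matrix $\mathbf v$ with $\mathbf v^*\mathbf v=1$, and from there the
Hopf-Galois property follows as in \cite{LPR}.

The result has limits. At real $q$ we treat only $SU(n)$; for other groups see
Remark~\ref{formal}. Continuity in $q$ is proved at $q=1$ only. We do not claim that
$C(M_q)$ has the $K$-theory of $M$, and we compute no index pairing. For the Hopf
bundle our deformation is not the one of \cite{LPR}. Self-duality equations are
not discussed.

\section{Poisson bundles from the adjoint bundle}

\subsection{The standard Poisson-Lie structure}

Fix an invariant inner product on $\fk$, a maximal torus $T$, and simple roots
$\alpha_1,\dots,\alpha_m$, regarded as real forms on $\ft$. For each positive root
choose orthonormal $X_\alpha,Y_\alpha$ with $[H,X_\alpha]=\alpha(H)Y_\alpha$ and
$[H,Y_\alpha]=-\alpha(H)X_\alpha$ for $H\in\ft$. Then $H_\alpha=[X_\alpha,Y_\alpha]$ is the
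vector dual to $\alpha$. Put $H_i=H_{\alpha_i}$, and define $\varpi_i\in\ft$ by
$\alpha_j(\varpi_i)=\delta_{ij}$. With $x\wedge x'=x\ot x'-x'\ot x$, let
$$r_\alpha=X_\alpha\wedge Y_\alpha,\qquad r=\sum_{\alpha>0}r_\alpha .$$
The standard structure on $K$ is $r^L-r^R$, and the Schouten bracket $[r,r]$ is
$K$-invariant.

Write $x_P$ for the vector field on $P$ generated by $x\in\fk$. We shall find a
$K$-invariant bivector $\Pi$ on $P$ with
\begin{equation}\label{qp}
[\Pi,\Pi]=-[r,r]_P .
\end{equation}
Then $\pi=r_P-\Pi$ is Poisson, since $[r_P,\Pi]=0$. The action is a Poisson map,
since $r_P(pk)=k_*r_P(p)+p_*(r^L-r^R)(k)$ and $\Pi$ is invariant. So Theorem~\ref{t1}
reduces to \eqref{qp}.

\subsection{A straightened section}

For $J\subset\{1,\dots,m\}$ let $\fz_J\subset\ft$ be the common kernel of the $\alpha_j$,
$j\in J$, and let $L_J$ be its centralizer in $K$. Then $\fl_J=\fz_J\oplus\fk_J$ with
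$\fk_J$ semisimple. We denote the positive roots of $\fk_J$ by $\Phi_J$. Let
$\lambda(\xi)$ be the dominant conjugate of $\xi\in\fk$, and $a_i=\alpha_i\circ\lambda$. Let
$\fl_J^\circ$ be the set of $L_J$-conjugates of dominant elements with $\alpha_i>0$
for all $i\notin J$. It is open in $\fl_J$, and $K\times_{L_J}\fl_J^\circ$ maps
diffeomorphically onto $\{a_i>0,\ i\notin J\}$.

A section of the adjoint bundle is a map $\xi:P\to\fk$ with
$\xi(pk)=\Ad_k^{-1}\xi(p)$. It makes the $a_i$ continuous functions on $M$. The set
$Q_J=\xi^{-1}(\fl_J^\circ)$ is a reduction of $P$ to $L_J$ over $\{a_i>0,\ i\notin J\}$,
and $Q_I\subset Q_J$ for $I\subset J$. On $Q_J$ write $\xi=\zeta_J+\xi_J\in\fz_J\oplus\fk_J$,
and put
$$Z_J=\{\xi_J=0\}\subset Q_J,\qquad
O_J(c)=\{a_j<c\ (j\in J),\ a_i>0\ (i\notin J)\}\subset M .$$

\begin{lemma}\label{straight}
For every $c>0$ there is a section $\xi$, with $0$ a regular value of each $\xi_J$,
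and there are vector fields $D^J_v$ on $Q_J$ over $O_J(c)$, linear in $v\in\fk_J$,
such that:
\begin{enumerate}
\item[(i)] the $D^J_v$ commute, are $L_J$-equivariant, and satisfy $D^J_v\xi=v$;
\item[(ii)] for $I\subset J$ and $v\in\fk_I$, the field $D^I_v$ is the restriction of
$D^J_v$ over $O_I(c)\cap O_J(c)$.
\end{enumerate}
\end{lemma}

This is a linear version of Mather's control data \cite{Ma}, and we prove it in
Appendix~\ref{app}. By (ii) the superscript on $D$ can be dropped. By
transversality, $\xi$ is regular over a dense open subset of $M$.

\subsection{The cells}

The $a_i$ are not smooth where other roots vanish, so we use different
coordinates on the chamber.

\begin{lemma}\label{coord}
There are global coordinates $s_1,\dots,s_m$ on $\ft$ and a constant $c$ such that:
\begin{enumerate}
\item[(i)] $s_i\ge-1$ implies $\alpha_i\ge1$, and on the dominant chamber $s_i\le1$
implies $\alpha_i<c$;
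\item[(ii)] $\partial/\partial s_j=H_j$ wherever $s_j\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a smooth $\tau\le2$ with $0\le\tau'\le1$ and $\tau(s)=s$ for $s\le1$. For a large
constant $C$ put
$$\Lambda(s)=\sum_i\big(\tau(s_i)H_i+(s_i-\tau(s_i)+C)\varpi_i\big).$$
The matrix $\Gamma_{ij}=\langle H_i,H_j\rangle$ is positive definite, with nonpositive
entries off the diagonal. The Jacobian matrix of $(\alpha_j\circ\Lambda)_j$ is bounded,
and its determinant is a convex combination of the principal minors of $\Gamma$. So
its inverse is bounded, and $\Lambda$ is a diffeomorphism by Hadamard's theorem.
Property (ii) is clear. We have
$$\alpha_i(\Lambda(s))=\sum_j\Gamma_{ij}\tau(s_j)+s_i-\tau(s_i)+C,$$
which is at least $1$ for $s_i\ge-1$ if $C$ is large.

Now let $\Lambda(s)$ be dominant and $J=\{j:s_j\le1\}$. For $i\in J$ we get
$0\le\alpha_i\le\sum_{j\in J}\Gamma_{ij}s_j+C$. The inverse of $(\Gamma_{ij})_{i,j\in J}$ has
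nonnegative entries, so the $s_j$, $j\in J$, are bounded below. The same inequality
then bounds $\alpha_i$ above.
\end{proof}

Apply Lemma~\ref{straight} with this $c$. We write $s_i$ also for $s_i\circ\lambda$ on
$\fk$, and for the resulting function on $M$.

If $\zeta+v\in\fl_J^\circ$, with $\zeta\in\fz_J$ and $v\in\fk_J$, then
$$\lambda(\zeta+v)=\zeta+\sum_{j\in J}b_j(v)H_j,\qquad
b_j(v)=\max_{l\in L_J}\langle\Ad_l\varpi_j,v\rangle\ge0 .$$
Hence, where $s_j\le1$ for all $j\in J$,
\begin{equation}\label{shift}
s_j(\zeta+v)=s_j(\zeta)+b_j(v)\quad(j\in J),\qquad
s_i(\zeta+v)=s_i(\zeta)\quad(i\notin J).
\end{equation}
Taking for $J$ the set of simple roots that vanish at a given point, we see that
$s_i$ is smooth wherever $a_i>0$. For the same reason $\langle\varpi_i,\lambda(\xi)\rangle$ is
smooth there. Its gradient is $\hat\varpi_i(\xi)=\Ad_k\varpi_i$, where
$\xi=\Ad_k\lambda(\xi)$.

The compact set $\Sigma_J=\{s_j\le1\ (j\in J),\ s_i\ge-1\ (i\notin J)\}$ lies in $O_J(c)$.
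By \eqref{shift}, the flow $\exp(-tD_{\xi_J(p)})p$, $0\le t\le1$, stays over $\Sigma_J$. It
ends at a point $p_J(p)\in Z_J$. Thus $(z,v)=(p_J,\xi_J)$ are coordinates on $Q_J$ over
$\Sigma_J$, in which $v$ ranges over the convex set $\{s_j(z)+b_j(v)\le1,\ j\in J\}$. In
these coordinates the $D_v$ are translations and $(z,v)l=(zl,\Ad_l^{-1}v)$. For
$x\in\fk_J$ let
$$\tilde x=x_P+D_{[x,\xi]}$$
be the field which moves $z$ alone.

The \emph{type} of a point of $M$ is $J=\{j:s_j<0\}$. If $z\in Z_J$ has type $J$, the
\emph{cell} through $z$ is the image in $M$ of
$$\{(z,v):v\in\Omega_z\},\qquad \Omega_z=\{v\in\fk_J: s_j(z)+b_j(v)<0,\ j\in J\}.$$
The cells partition $M$. On a cell of type $J$ the $s_i$ with $i\notin J$ are constant.

Choose a smooth nondecreasing $h$ on $(-\infty,0)$ which vanishes for $s\le-\frac12$
and equals $e^{-1/s}$ near $0$. Set $h=+\infty$ on $[0,\infty)$. On $Q_J$, over points of
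type $J$, define
\begin{equation}\label{eta}
\eta=\text{the $\fk_J$-component of }\ \xi+\sum_{j\in J}h(s_j)\hat\varpi_j(\xi).
\end{equation}
On a cell, $\eta$ is the gradient of $\frac12|v|^2+\sum_j\hat h(s_j(z)+b_j(v))$, where
$\hat h'=h$. This function is smooth by Lemma~\ref{coord}(i), and its Hessian is at
least $1$. Also $|\eta|\to\infty$ at the boundary of $\Omega_z$. Therefore
$\eta:\Omega_z\to\fk_J$ is an $L_J$-equivariant diffeomorphism.

For dominant $\xi$ we have $\alpha_j(\eta)=a_j+h(s_j)$, $j\in J$. We agree that
$\alpha(\eta)=+\infty$ for positive $\alpha\notin\Phi_J$. Let $\partial_u$, $u\in\fk_J$, be the
translations in the coordinate $\eta$ at fixed $z$. By equivariance
$\tilde x=x_P+\partial_{[x,\eta]}$.

\begin{rema}\rm
For $SU(2)$ the zero set of $\xi$ has codimension three. The cells are the fibres of
a tubular neighbourhood of it, which are open $3$-balls, and the points outside
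that neighbourhood.
\end{rema}

\subsection{The Poisson structure}

Let $\rho(t)=\coth t-1/t$, with $\rho(\pm\infty)=\pm1$. For $\eta\in\ft\cap\fk_J$ put
$R(\eta)=\sum_{\alpha>0}\rho(\alpha(\eta))r_\alpha$. Since $\rho$ is odd and real analytic, $R$
extends to a smooth $L_J$-equivariant map $\fk_J\to\Lambda^2\fk$. With an orthonormal
basis $e_a$ of $\fk_J$, define on $Q_J$, over points of type $J$,
\begin{equation}\label{Pi}
\Pi=\sum_a\partial_{e_a}\wedge(e_a)_P
-\frac12\sum_{a,b}\langle\eta,[e_a,e_b]\rangle\,\partial_{e_a}\wedge\partial_{e_b}+R(\eta)_P .
\end{equation}
This is $L_J$-invariant, so it defines a $K$-invariant bivector at every point of
$P$. It is tangent to the part of $P$ over each cell.

We need its form on a smaller slice $Q_I$, $I\subset J$. The space $\fl_I^\perp$ has the
$L_I$-invariant complex structure $\mathcal J:X_\alpha\mapsto Y_\alpha$. It splits into
subspaces $\fm_{\mathbf c}$, according to the coefficients $\mathbf c=(c_i)_{i\notin I}$ of
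the roots. For $u\in\fl_I$ we have $\ad u=\mathcal JB_{\mathbf c}(u)$ on $\fm_{\mathbf c}$, with
$B_{\mathbf c}(u)$ symmetric. For a symmetric operator $B$ on $\fm_{\mathbf c}$ commuting with
$\mathcal J$, put $\omega(B)=\frac12\sum e\wedge\mathcal JBe$, summed over an orthonormal
basis. Then on $Q_I$
\begin{equation}\label{slice}
\Pi=\Pi^0+\sum_{\mathbf c}\Big(\omega\big(\coth B_{\mathbf c}(\eta)\big)_P
-\omega\big(B_{\mathbf c}(\eta)^{-1}\big)^{\sim}\Big).
\end{equation}
Here $\Pi^0$ is \eqref{Pi} with $\fk_J$ replaced by $\fl_I\cap\fk_J$ and $R$ by its part
along $\Phi_I$. The tilde means that the fields $\tilde x$ are used, and
$B_{\mathbf c}(\eta)=\infty$ unless $\mathbf c$ is supported in $J$.

By invariance it is enough to check \eqref{slice} for $\eta\in\ft$. For
$\alpha\in\Phi_J\setminus\Phi_I$, dropping the index $\alpha$, we have
$\partial_X=(\tilde Y-Y_P)/\alpha(\eta)$ and $\partial_Y=(X_P-\tilde X)/\alpha(\eta)$. So
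$$\partial_X\wedge X_P+\partial_Y\wedge Y_P-\alpha(\eta)\,\partial_X\wedge\partial_Y
=\frac{X_P\wedge Y_P-\tilde X\wedge\tilde Y}{\alpha(\eta)},$$
and adding $\rho(\alpha(\eta))X_P\wedge Y_P$ gives \eqref{slice}.

\begin{lemma}\label{flat}
Let $B$ be a smooth positive definite matrix function, defined near a point at
which some smooth functions $s_j$ vanish. Let $t=\sum_jc_jh(s_j)$ with $c_j>0$. Then
$(B+t)^{-1}$, $\coth(B+t)$ and $\tanh(B+t)$ are smooth near that point.
\end{lemma}
\begin{proof}
Let $f(u)$ be $1/u$, $\coth u-1$ or $\tanh u-1$. By Cauchy's formula, a derivative of
$f(B+t)$ of order $k$ in $t$ and of any order in $B$ is $O(t^{-1-k})$. Moreover
$|h^{(l)}(s_j)|=O(t(\log t)^{2l})$. So on $\{t<\infty\}$ every derivative of the
composite function is $O(t^{-1}(\log t)^N)$ for some $N$. It tends to zero as
$t\to\infty$, and the extension by zero is smooth.
\end{proof}

\begin{prop}\label{smooth}
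The bivector $\Pi$ is smooth.
\end{prop}
\begin{proof}
Fix a point of $M$, and let $I=\{i:s_i<0\}$ and $J=\{j:s_j\le0\}$ there. Nearby points
lie in $\Sigma_I\cap\Sigma_J$ and have a type $J'$ with $I\subset J'\subset J$. We work on $Q_I$
and use \eqref{slice}. There $\hat\varpi_j(\xi)=\varpi_j$ for $j\notin I$, and
$$\xi'=\xi+\sum_{i\in I}h(s_i)\hat\varpi_i(\xi)$$
is smooth with values in $\fl_I^\circ$.

If $\mathbf c$ is not supported in $J$, its term in \eqref{slice} is $\omega(1)_P$.
Otherwise $B_{\mathbf c}(\eta)=B_{\mathbf c}(\xi')+\sum_jc_jh(s_j)$, whatever $J'$ is. The fields
$\tilde x$, $x\in\fk_J$, are smooth and do not depend on $J'$. So this term is smooth
by Lemma~\ref{flat}.

It remains to treat $\Pi^0$. A basis of $\fl_I\cap\fk_{J'}$ is given by a basis $e_a$ of
$\fk_I$ and the $H_j$, $j\in J'\setminus I$. The corresponding coordinates are
$$\eta_a=\langle e_a,\eta\rangle=\langle e_a,\xi'\rangle,\qquad
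\eta_j=\langle H_j,\eta\rangle=\langle H_j,\xi'\rangle+h(s_j).$$
Let $V_a,V_j$ be the dual vector fields along the cell, and set $V_j=0$ for
$j\in J\setminus J'$. The bivector $\Pi^0$ is built from these fields and from the
fields $x_P$. Its coefficients are smooth functions of the $\eta_a$ alone, because
$[\fl_I,\fl_I]=\fk_I$. So it is enough to show that $V_a$ and $V_j$ are smooth.

Let $\kappa(s)=1/h'(s)$ for small $s<0$ and $\kappa(s)=0$ for $s\ge0$. This function is
smooth. Each of our fields is a solution $V\in\{D_u:u\in\fl_I\cap\fk_J\}$ of
$$V\eta_a=t_a,\qquad
Vs_j+\kappa(s_j)\,V\langle H_j,\xi'\rangle=\kappa(s_j)\,t_j\quad(j\in J\setminus I),$$
with constants $t_a,t_j$ equal to $0$ or $1$. Indeed, for $j\in J'$ the second
equation says $V\eta_j=t_j$. For $j\notin J'$ it says $Vs_j=0$, and by \eqref{shift} these
conditions mean $u\in\fk_{J'}$. The linear system has smooth coefficients and does
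not involve $J'$. At the chosen point all $\kappa(s_j)$ vanish, and the system is
invertible because $\eta$ is a coordinate on the cell of type $I$. Hence its
solutions are smooth nearby.
\end{proof}

\begin{prop}\label{jacobi}
The bivector $\Pi$ satisfies \eqref{qp}.
\end{prop}
\begin{proof}
By continuity we may work on an open set where $\xi$ is regular and the type $J$ is
constant, since such sets have dense union. There $P=(Q_\emptyset\times K)/T$. By
\eqref{slice} with $I=\emptyset$, $\Pi$ is the image of the $T$-invariant bivector
$A+B+C$, where
$$A=\sum_a\partial_{e_a}\wedge\tilde e_a,\qquad
B=-\sum_{\alpha\in\Phi_J}\frac{\tilde r_\alpha}{\alpha(\eta)},\qquad
C=\sum_{\alpha>0}\coth\alpha(\eta)\;r_\alpha^R ,$$
and $e_a$ is now an orthonormal basis of $\ft\cap\fk_J$. The fields $\tilde x$ represent
$\fk_J$, annihilate $\eta$ and commute with the $\partial_{e_a}$. The right invariant
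fields $x^R$ represent the opposite Lie algebra.

We use the standard identity \cite{EV}, valid for any numbers $f_\alpha$,
$$\Big[\sum f_\alpha r_\alpha,\sum f_\alpha r_\alpha\Big]=2\sum f_\alpha^2H_\alpha\wedge r_\alpha
+\sum_{\alpha+\beta=\gamma}(f_\gamma f_\alpha+f_\gamma f_\beta-f_\alpha f_\beta)\,\tau_{\alpha\beta},$$
where the $\tau_{\alpha\beta}\in\Lambda^3\fk$ do not depend on $f$. The last coefficient is $0$
for $f_\alpha=1/\alpha(\eta)$. It is $1$ for $f_\alpha=\coth\alpha(\eta)$, also when some
arguments are infinite. Now $[A,A]=[B,C]=0$, and
$$[B,B]=2\sum_{\Phi_J}\frac{\tilde H_\alpha\wedge\tilde r_\alpha}{\alpha(\eta)^2}=-2[A,B],$$
$$2[A,C]=-2\sum_{\Phi_J}\big(1-\coth^2\alpha(\eta)\big)\tilde H_\alpha\wedge r_\alpha^R,\qquad
[C,C]=-\Big(2\sum\coth^2\alpha(\eta)\,H_\alpha\wedge r_\alpha+\sum\tau_{\alpha\beta}\Big)^R .$$
The fields $\tilde H_\alpha$ and $H_\alpha^R$ have the same image in $P$. So $[\Pi,\Pi]$ is the
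image of $-[r,r]^R$, which is $-[r,r]_P$ because $[r,r]$ is invariant.
\end{proof}

This proves Theorem~\ref{t1}. By \eqref{Pi}, the induced Poisson structure on a cell
of $M$ is the linear one in the coordinate $\eta$. The symplectic leaves of $M$ are
therefore coadjoint orbits of the algebras $\fk_J$.

\begin{rema}\label{formal}\rm
Halbout's preprint \cite{Ha} states that, for simply connected $K$, every invariant
solution of \eqref{qp} on a principal $K$-bundle has a formal quantization. Its
product is associative in a tensor category twist equivalent to that of the
quantized enveloping algebra. Granted that result, Theorem~\ref{t1} gives a formal
quantization of every principal $K$-bundle over a closed manifold. Nothing below
depends on it.
\end{rema}

\section{The quantum bundle over a cell}\label{cell}

From now on $K=SU(n)$, $\langle x,x'\rangle=-\tr xx'$, and $\alpha_k(i\diag y)=y_k-y_{k+1}$. A
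type $J$ is a partition of $\{1,\dots,n\}$ into consecutive blocks. In this section
$J$ is fixed and $L=L_J$. On $\IC^n\ot\IC^n$ let $\sigma$ be the flip and let
$\varepsilon(e_k\ot e_l)=\sgn(l-k)\,e_k\ot e_l$. Then $r=i\varepsilon\sigma$. Subscripts $1,2$ on
matrices denote tensor legs.

\subsection{The classical matrices $U$ and $G$}

Let $\cy=[0,\infty]^{n-1}$ be the space of gaps $y_k-y_{k+1}$. All differences
$y_k-y_l\in[-\infty,\infty]$ are continuous on it. Let $\cy_J$ be the subset where the gaps
between blocks are infinite. With $\varphi=\tanh$ put
$$g_y(t)=\sum_j\varphi(t-y_j),\qquad g_k(y)=g_y(y_k),\qquad
\Theta_{kl}(y)=\frac{g_k(y)-g_l(y)}{y_k-y_l}.$$
We read $\Theta_{kl}$ as $g_y'(y_k)$ when $y_k=y_l$, and as $0$ when the difference is
infinite. The functions $g_k$ and $\Theta_{kl}$ are continuous on $\cy$, and $g_k=g_l$ only
if $y_k=y_l$.

The map $y\mapsto(g_1,\dots,g_n)$ is injective. Indeed, the $i$-th gap is infinite
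exactly when $g_1+\dots+g_i=i(n-i)$. On a cluster of indices with finite gaps the
map is, up to constants, the gradient of $\sum_{k<l}\log\cosh(y_k-y_l)$, which is
strictly convex modulo translations.

Take a cell of type $J$ through $z$. A point of $P$ over it is $(z,v)U$, with
$v\in\Omega_z$ and $U\in K$ unique. Put $\sY=-i\eta(z,v)$, a block diagonal Hermitian
matrix. Then $(\sY,U)$ are coordinates on $P$ over the cell. Let $y\in\cy_J$ be given
by the eigenvalues of $\sY$, the blocks being infinitely far apart. Put
$$G=g_y(\sY),\qquad \sx=\sY_1-\sY_2 ,$$
where $\sx=\pm\infty$ on products of different blocks. Let $\Theta$ be the matrix which
acts by $\Theta_{kl}(y)$ on the product of the $k$-th and $l$-th eigenspaces.

Let $t_J=-\sum e_a\ot e_a$, summed over an orthonormal basis of $\fk_J$. It is the flip
within each block, minus its trace part. From \eqref{Pi} and $\pi=r_P-\Pi$ we read
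$\{\sY_2,U_1\}=-it_JU_1$ and $\{\sY_1,\sY_2\}=i[\sY_2,t_J]$. At diagonal $\sY$, the
derivative of $G$ sends a matrix unit $E_{kl}$ within a block to
$\Theta_{kl}E_{kl}-\delta_{kl}\sum_j\varphi'(y_j-y_k)E_{jj}$. It kills the trace parts.
Therefore
\begin{equation}\label{pb}
\begin{aligned}
\{U_1,U_2\}&=i\big(U_1U_2\,\varepsilon\sigma-\rho(\sx)\sigma\,U_1U_2\big),\\
\{G_2,U_1\}&=-i\big(\Theta\sigma-\varphi'(\sx)\big)U_1,\\
\{G_1,G_2\}&=-i\,\Theta(G_1-G_2)\sigma .
\end{aligned}
\end{equation}

\subsection{The quantum matrices $\hat U$ and $\hat G$}

Define a self-adjoint involution $S$ of $\IC^n\ot\IC^n$ by $S(e_k\ot e_k)=e_k\ot e_k$ and
$$S(e_k\ot e_l)=\frac{e_l\ot e_k}{\cosh\hbar}+\sgn(l-k)\tanh\hbar\;e_k\ot e_l\qquad(k\ne l).$$
Then $S=\sigma+\hbar\varepsilon+O(\hbar^2)$, and $S\cosh\hbar+\sinh\hbar$ is the usual Hecke
matrix. Let $o_\hbar\in(\IC^n)^{\ot n}$ be the real $q$-antisymmetric unit vector, chosen
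continuously in $\hbar$. The algebra $A(K_q)=A(SU_q(n))$ is generated by the entries of
a unitary matrix $u$ with $u_1u_2S=Su_1u_2$ and $u_1\cdots u_no_\hbar=o_\hbar$. Its
$C^*$-completion is $C(K_q)$. Making $u$ block diagonal gives the quantum subgroup
$L_q$, with defining matrix $u^L$.

We recall the facts we need \cite{KS}. The irreducible unitary corepresentations
$W_\mu$ of $L_q$ are labelled by the $\mu\in\mathbb Z^n/\mathbb Z(1,\dots,1)$ which are
nonincreasing in each block. They are tensor products over the blocks. In
Gelfand-Tsetlin bases they are real, and continuous in $\hbar\ge0$. We write $V_\mu$
for $W_\mu$ at $\hbar=0$. One has $\IC^n\ot W_\mu=\bigoplus_kW_{\mu+e_k}$, summed over the
$k$ for which $\mu+e_k$ is a label. Choose real isometric intertwiners
$C_{\mu k}(\hbar):W_{\mu+e_k}\to\IC^n\ot W_\mu$, continuous in $\hbar$ and involving only
the block of $k$.

Let $\hil=\bigoplus_\mu V_\mu^*\ot W_\mu$. The group $L$ acts on the first factors, and
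$L_q$ has a corepresentation $w$ on the second ones. At $\hbar=0$ this is $L^2(L)$.
Multiplication by the defining matrix of $L$ is then a unitary on $\IC^n\ot\hil$ which
intertwines the left and right translations. So it has the form
$\sum C'_{\mu k}\ot C_{\mu k}(0)^*$, with real isometric $L$-intertwiners
$C'_{\mu k}:V_\mu^*\to\IC^n\ot V_{\mu+e_k}^*$. We deform the second factor only:
\begin{equation}\label{U}
U^L=\sum_{\mu,k}C'_{\mu k}\ot C_{\mu k}(\hbar)^*,\qquad
\hat U=U^Lu\in M_n\big(B(\hil)\ot C(K_q)\big).
\end{equation}
Both matrices are unitary, since $U^L$ identifies two decompositions of
$\IC^n\ot\hil$ into the summands $V_\mu^*\ot W_{\mu+e_k}$. The matrix $U^L$ is block
diagonal, and entries from different blocks commute. By construction
\begin{equation}\label{cov}
w\,U^L\,w^*=U^Lu^L .
\end{equation}

To a label $\nu$ attach the point $y(\nu)\in\cy_J$ with $y_k=\hbar(\nu_k-k)$ within the
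blocks. Let $\hat\sY$ act on $V_{\nu-e_k}^*\subset\IC^n\ot V_\nu^*$ as $y_k(\nu)$. On a block,
the eigenvalues of the quadratic Casimir show that
\begin{equation}\label{cas}
\hat\sY=-\hbar\sum E_{ab}\ot E_{ba}+\text{const},
\end{equation}
where the second factor acts on $V_\nu^*$. Put $\hat G=g_{y(\nu)}(\hat\sY)$. This is a
self-adjoint element of $M_n(B(\hil))$ of norm at most $n$, acting trivially on the
$W_\nu$.

\subsection{The commutation relations}

Using $C'$ twice, the space $\IC^n\ot\IC^n\ot\hil$ splits into summands $V_\mu^*\ot W_\nu$
labelled by paths $\mu\to\mu+e_l\to\nu=\mu+e_l+e_k$. The step $l$ belongs to leg $2$ and
the step $k$ to leg $1$. For such a path put $c_1=y_k(\nu)$ and $c_2=y_l(\nu-e_k)$. Let
$\hat\sx$ and $\hat\Theta$ act on the summand as
$$\hat\sx=c_1-c_2,\qquad\hat\Theta=\frac{g_{y(\nu)}(c_1)-g_{y(\nu)}(c_2)}{c_1-c_2}.$$
These are $\pm\infty$ and $0$ when $k$ and $l$ lie in different blocks.

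\begin{prop}\label{comm}
With errors estimated in operator norm,
\begin{align*}
[\hat U_1,\hat U_2]&=-\hbar\big(\hat U_1\hat U_2\,\varepsilon\sigma-\rho(\hat\sx)\sigma\,\hat U_1\hat U_2\big)+O(\hbar^2),\\
[\hat G_2,\hat U_1]&=\hbar\big(\hat\Theta\sigma-\varphi'(\hat\sx)\big)\hat U_1+O(\hbar^2),\\
[\hat G_1,\hat G_2]&=\hbar\,\hat\Theta(\hat G_1-\hat G_2)\sigma+O(\hbar^2).
\end{align*}
The same holds with $U^L$ in place of $\hat U$.
\end{prop}
\begin{proof}
Since $u_1u_2$ commutes with $S$, and the entries of $u$ commute with $B(\hil)$, the
computation is the same for $\hat U$ and $U^L$. We first show that
\begin{equation}\label{rtt}
U^L_1U^L_2\,S=\big(\sigma+\hbar\rho(\hat\sx)\big)U^L_1U^L_2+O(\hbar^2).
\end{equation}
On products of different blocks this is clear, because the entries commute and
$\rho(\hat\sx)=\varepsilon$ there.

Within a block, $U_1^LU_2^LS(U_1^LU_2^L)^*$ acts on the paths from $\mu$ to $\nu$ by the
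matrix of $S$ in the basis given by the $C_{\mu k}(\hbar)$. At $\hbar=0$ this operator is
$\sigma$. The matrix is given by the orthogonal form for the Hecke algebra
\cite{We,LR}: its diagonal entry at a path is
$$a=\frac{\tanh\hbar}{\tanh\hbar d},\qquad d=\frac{c_1-c_2}{\hbar}\in\mathbb Z\setminus\{0\}.$$
If there is one path, then $d=\pm1$ and $a=\pm1$, while $\hbar\rho(\hbar d)=O(\hbar^2)$.

Otherwise there are two paths, with opposite values of $d$, and $|d|\ge2$. The
matrix is a real symmetric involution, so its off-diagonal entry is
$b=\pm\sqrt{1-a^2}\ne0$. By continuity the sign does not depend on $\hbar$. Uniformly
in $d$ we have
$$a-\frac1d=\hbar\rho(\hbar d)+O(\hbar^2),\qquad|\rho(\hbar d)|\le\min(1,\hbar|d|).$$
It follows that $a^2-d^{-2}=O(\hbar^2)$. As $1-d^{-2}\ge\frac34$, the entry $b$ differs
from its value at $\hbar=0$ by $O(\hbar^2)$. This proves \eqref{rtt}. Multiplying it on
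the right by $\sigma$ gives the first relation.

Next let $G'_2=U^L_1\hat G_2(U_1^L)^*$. It is diagonal on paths, as is $\hat G_1$. On
products of different blocks $G_2'=\hat G_2$. Within a block, and with $g=g_{y(\nu)}$,
its eigenvalue is
$$g_{y(\nu-e_k)}(c_2)=g(c_2)+\varphi(c_2-c_1+\hbar)-\varphi(c_2-c_1)
=g(c_2)+\hbar\varphi'(c_1-c_2)+O(\hbar^2).$$
Regard $c_1,c_2$ as commuting operators. By \eqref{cas}, $\sigma c_1\sigma=c_2+\hbar\sigma$.
This is the relation of the degenerate affine Hecke algebra, and it gives
$$\hat G_2=\sigma g(c_1)\sigma=g(c_2)+\hbar\hat\Theta\sigma ,$$
first for polynomials $g$ and then for all $g$, the spectra being finite. Hence
$$\hat G_2-G_2'=\hbar\big(\hat\Theta\sigma-\varphi'(\hat\sx)\big)+O(\hbar^2).$$
The other two relations follow from $[\hat G_2,\hat U_1]=(\hat G_2-G'_2)\hat U_1$ and
$[\hat G_1,G_2']=0$.
\end{proof}

Commutators with $\hat U^*$ are determined by these, through
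$[\hat U_1^*,\cdot\,]=-\hat U_1^*[\hat U_1,\cdot\,]\hat U_1^*$. The Poisson brackets obey the
same rule.

\section{The principal bundle $A(M_q)\hookrightarrow A(P_q)$}

\subsection{The algebra $A(P_q)$}

Let $E=P\times_K\IC^n$. Its sections are the maps $\psi:P\to\IC^n$ with
$\psi(pk)=k^{-1}\psi(p)$. Call a smooth section \emph{parallel} if, on every cell,
$\psi(z,v)$ does not depend on $v$. We fix one point $z$ for each cell $\mathcal C$ and
write $\psi_{\mathcal C}=\psi(z)$.

There are many parallel sections. Choose smooth $\theta,\theta'$ with
$\theta^2+\theta'^2=1$, such that $\theta=1$, $\theta'=0$ on $(-\infty,\frac13]$ and $\theta=0$ on
$[\frac23,\infty)$. Put
$$\theta_J=\prod_{j\in J}\theta(s_j)\prod_{i\notin J}\theta'(s_i).$$
These functions are smooth and constant on cells. They satisfy
$\sum_J\theta_J^2=1$, and $\theta_J$ is supported in the interior of $\Sigma_J$. A cell on
which $\theta_J\ne0$ has type $I\subset J$, and $p_J$ is constant along $v\mapsto(z,v)$ by
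Lemma~\ref{straight}(ii). So for any section $\psi$, the map $\theta_J\,\psi\circ p_J$ on
$Q_J$ extends to a parallel section. Applying this to a finite tight frame of $E$,
we get parallel sections $\psi^1,\dots,\psi^N$ with
\begin{equation}\label{frame}
\sum_a\psi^a(\psi^a)^*=1 .
\end{equation}

Let $\mathcal A$ be the free unital $*$-algebra on symbols $\mathrm u(\psi)_k$ and
$\mathrm g(\psi,\psi')$, for $\psi,\psi'$ parallel and $1\le k\le n$. For $\hbar>0$ define
\begin{equation}\label{gen}
Q_\hbar\,\mathrm u(\psi)_k=\big((\psi_{\mathcal C}^*\hat U)_k\big)_{\mathcal C},\qquad
Q_\hbar\,\mathrm g(\psi,\psi')=\big(\psi_{\mathcal C}^*\,\hat G\,\psi'_{\mathcal C}\big)_{\mathcal C}.
\end{equation}
These are elements of $\prod_{\mathcal C}B(\hil_{\mathcal C})\ot C(K_q)$, where on each cell we
use the objects of Section~\ref{cell} for its type. Let $A(P_q)=Q_\hbar(\mathcal A)$, and
let $C(P_q)$ be its norm closure. For $\hbar=0$ the same formulae, with $U$ and $G$,
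define functions on $P$.

\begin{prop}\label{dense}
The algebra $Q_0(\mathcal A)$ consists of smooth functions and is dense in $C(P)$.
\end{prop}
\begin{proof}
The function $Q_0\mathrm u(\psi)_k$ is the conjugate of the $k$-th component of $\psi$, so
it is smooth. The matrices $G$ on the cells define an endomorphism $\mathbf G$ of $E$,
which on $Q_J$ over type $J$ is $g_y(-i\eta)$. We have
$Q_0\mathrm g(\psi,\psi')=\psi^*\mathbf G\psi'$.

Work on $Q_I$ as in the proof of Proposition~\ref{smooth}. Each block of $\mathbf G$ is
a sum of partial traces of $\tanh(\sY_1-\sY_2)$ over the various blocks. On a single
block this is a smooth function of the $\eta_a$. On a pair of different blocks
$\sY_1-\sY_2$ is $\pm B_{\mathbf c}(\eta)$, up to a transposition in one leg, and
Lemma~\ref{flat} applies. So $\mathbf G$ is smooth.

For density we show that points are separated. Suppose that all generators agree
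at $p$ and $p'$. By \eqref{frame}, $\mathbf G(p)=\mathbf G(p')$. Parallel sections form a
module over the smooth functions constant on cells, so those functions agree too.
In particular the $\max(s_i,0)$ and the $\theta_J$ agree.

The eigenvalues of $\mathbf G$ determine $y$, and hence the type $I$. The numbers $s_i$,
$i\notin I$, determine $\zeta_I$, as the equations $\alpha_j\circ\Lambda=0$, $j\in I$, have a
unique solution. Then $y$ determines $\lambda(\xi)$, since $\eta$ is injective on cells. The
ordered eigenspaces of $-i\xi$ are those of $\mathbf G$. Thus $\xi(p)=\xi(p')$.

Choose $J$ with $\theta_J\neq0$. After translating both points by one element of $K$,
they lie in $Q_J$. The sections $\theta_J\,\psi\circ p_J$ show that $p_J(p)=p_J(p')$. So
$p=p'$, and the Stone-Weierstrass theorem applies.
\end{proof}

\subsection{The $SU_q(n)$-coaction}

Apply the coproduct of $C(K_q)$ to the last tensor factor over each cell. By
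\eqref{U} and \eqref{gen} this gives, omitting $Q_\hbar$,
\begin{equation}\label{coact}
\delta_R\,\mathrm u(\psi)_k=\sum_l\mathrm u(\psi)_l\ot u_{lk},\qquad
\delta_R\,\mathrm g(\psi,\psi')=\mathrm g(\psi,\psi')\ot1 .
\end{equation}
So $\delta_R$ is a coaction of $A(K_q)$ on $A(P_q)$. It is isometric for the minimal
tensor norm, and therefore extends to $C(P_q)$. At $\hbar=0$ the formulae \eqref{coact}
describe the action of $K$ on $P$. We denote the algebras of coinvariants by
$A(M_q)$ and $C(M_q)$.

\subsection{Representations of the algebra $C(M_q)$}

\begin{prop}\label{reps}
Over a cell $\mathcal C$, the algebra $C(M_q)$ acts on each summand $V_\nu^*\ot W_\nu$ of
$\hil_{\mathcal C}$ as the full algebra $\End(V_\nu^*)\ot1$. These representations, for all
$\mathcal C$ and $\nu$, separate its elements.
\end{prop}
\begin{proof}
Consider the elements of $B(\hil)\ot C(K_q)$ on which two coactions of $L_q$ agree:
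conjugation by $w$ on the first factor, and left translation on the second. They
form a $C^*$-algebra. By \eqref{cov} it contains the entries of $\hat U$ and $\hat G$,
and so it contains the image of $C(P_q)$.

Applying the Haar state shows that a coinvariant has the form $T\ot1$. Then $T$
commutes with $w$, and so it lies in $\prod_\nu\End(V_\nu^*)\ot1$. This gives the
representations and shows that they separate elements.

By \eqref{frame} the image of $C(M_q)$ contains all entries of $\hat G$. On $V_\nu^*$
each block of $\hat\sY$ is a polynomial in the corresponding block of $\hat G$, since
$g_y$ is strictly increasing. By \eqref{cas} the entries of $\hat\sY$ generate
$\End(V_\nu^*)$.
\end{proof}

The representation labelled by $(\mathcal C,\nu)$ corresponds to the symplectic leaf of
$\mathcal C$ on which $\sY$ has gaps $y(\nu)$. This proves Theorem~\ref{t2}(c).

\section{The classical limit}

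Fix a type $J$. Let $X_J$ be the compact space of triples $(y,U,G)$, where
$y\in\cy_J$, $U\in K$, and $G$ is $L$-conjugate to $\diag(g_k(y))$. Over any cell of type
$J$, the bundle $P$ maps onto the dense subset of $X_J$ where the gaps within blocks
are finite.

Take a sequence $\hbar\to0$ and a free ultrafilter, and form the ultraproduct of the
algebras $B(\hil)\ot C(K_q)$. Let $f\in C(\cy_J)$ act on $V_\nu^*\ot W_\nu$ by $f(y(\nu))$.
These operators commute with $\hat G$. In the limit they commute with $\hat U$, which
changes the gaps by at most $\hbar$. By Proposition~\ref{comm}, they generate together
with the entries of $\hat U$ and $\hat G$ a commutative $C^*$-algebra.

\begin{prop}\label{spec}
The spectrum of this algebra is $X_J$.
\end{prop}
\begin{proof}
The algebras $C(K_q)$ form a continuous field \cite{NT}, so the entries of $u$
generate $C(K)$ in the limit. Let $\mathfrak c$ be the commutative algebra generated
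in the limit by $C(\cy_J)$ and the entries of $U^L$ and $\hat G$. Norms of elementary
tensors multiply in the ultraproduct, so $\mathfrak c$ and $C(K)$ generate
$\mathfrak c\ot C(K)$. A character of $\mathfrak c$ gives a point $y\in\cy_J$, a unitary
matrix, and a block diagonal Hermitian matrix $G$.

We first show that the unitary matrix has determinant $1$. The operator
$o_0^*\,U^L_1\cdots U^L_n\,o_\hbar$ commutes with the action of $L$ and with $w$. So on
each summand of $\hil$ it is a scalar $d_\nu(\hbar)$. This scalar is real, continuous in
$\hbar$, and equal to $1$ at $\hbar=0$. In every ultraproduct the operator is the
determinant of a unitary matrix with commuting entries, so $|d_\nu(\hbar)|\to1$
uniformly in $\nu$. By continuity in $\hbar$ the sign stays positive for small $\hbar$,
and $d_\nu(\hbar)\to1$ uniformly.

Next we find the eigenvalues of $G$. On a block, Weyl's dimension formula gives the
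partial trace
$$\tr f(\hat\sY)=\sum_kf(y_k)\prod_{j\ne k}\Big(1-\frac\hbar{y_k-y_j}\Big)
=\sum_{F\neq\emptyset}(-\hbar)^{|F|-1}f[y_F].$$
Here $F$ runs over subsets of the block and $f[y_F]$ is the divided difference. Take
for $f$ a power of $g_y$, whose derivatives are bounded uniformly in $y$. The trace
is then $\sum_kf(y_k)+O(\hbar)$. Hence each block of $G$ has the eigenvalues $g_k(y)$,
and the spectrum is contained in $X_J$.

Conversely, the points $y(\nu)$ become dense in $\cy_J$, so every $y\in\cy_J$ comes from
a character of $\mathfrak c$. The action of $L$ on $\hil$ gives automorphisms of
$\mathfrak c$ which fix $y$ and move $G$ through its $L$-orbit. Finally the character of
$C(K)$ is arbitrary, so $\hat U=U^Lu$ takes every value in $K$.
\end{proof}

Say that a family $T_\hbar$ has \emph{symbol} $t\in C(X_J)$ if it represents $t$ in every
such ultraproduct. Then $\|T_\hbar\|\to\|t\|_\infty$.

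The matrices $\rho(\hat\sx)$, $\varphi'(\hat\sx)$ and $\hat\Theta$ have the symbols $\rho(\sx)$,
$\varphi'(\sx)$ and $\Theta$. To see this, note that on a path each of them equals
$\Psi_{kl}(y(\nu))+O(\hbar)$. The function $\Psi_{kl}$ is continuous on $\cy$ and depends
on $k,l$ only through $g_k(y)$ and $g_l(y)$. By Tietze's theorem
$\Psi_{kl}(y)=\Psi(y,g_k(y),g_l(y))$ for one continuous function $\Psi$. So the operator is
$\Psi(y,\hat G_1,G'_2)+o(1)$, and $G_2'-\hat G_2=O(\hbar)$.

Now compare Proposition~\ref{comm} with \eqref{pb}. For any two entries of
$\hat U,\hat U^*,\hat G$, the commutator divided by $i\hbar$ has a symbol, and over each
cell this symbol is the Poisson bracket. By the Leibniz rule the same is true for
polynomials in the entries.

\begin{proof}[Proof of Theorem~\ref{t2}(a)]
The first sentence is Proposition~\ref{dense}. Let $T_\hbar$ be $Q_\hbar a$ or
$(i\hbar)^{-1}[Q_\hbar a,Q_\hbar b]-Q_\hbar c$. Let $t$ be $Q_0a$ or $\{Q_0a,Q_0b\}-Q_0c$
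respectively.

Over the cells of type $J$, $T_\hbar$ is a linear combination of finitely many fixed
families with symbols. The coefficients depend on the cell, but they are bounded
and independent of $\hbar$. Since $\pi$ is tangent to the part of $P$ over each cell,
the symbol over a cell restricts to $t$ there. So the norm of $T_\hbar$ over a cell
tends to the supremum of $|t|$ over that cell. The convergence is uniform in the
cell, because the coefficients lie in a bounded subset of a finite dimensional
space and there are finitely many types. Taking the supremum over cells gives
$\|T_\hbar\|\to\|t\|_\infty$.
\end{proof}

\section{Quantum principal bundle structure}

The extension $A(M_q)\subset A(P_q)$ is Hopf-Galois if the canonical map
$$\chi:A(P_q)\ot_{A(M_q)}A(P_q)\to A(P_q)\ot A(K_q),\qquad
f\ot f'\mapsto(f\ot1)\,\delta_R(f'),$$
is bijective. For a cosemisimple Hopf algebra with bijective antipode, such as
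$A(K_q)$, Schneider's Theorem~I \cite{Sc} says that surjectivity of $\chi$ implies
bijectivity and faithful flatness.

\begin{prop}
For every $\hbar>0$, $A(M_q)\subset A(P_q)$ is a faithfully flat
$A(SU_q(n))$-Hopf-Galois extension.
\end{prop}
\begin{proof}
Let $\mathbf v$ be the $N\times n$ matrix with entries
$\mathbf v_{ak}=Q_\hbar\mathrm u(\psi^a)_k$. By \eqref{frame} and the unitarity of $\hat U$ we have
$\mathbf v^*\mathbf v=1$. Then \eqref{coact} gives
$$\chi\Big(\sum_a(\mathbf v_{ak})^*\ot\mathbf v_{al}\Big)=1\ot u_{kl}.$$
If $\chi(\sum f\ot f')=1\ot x$ and $\chi(\sum e\ot e')=1\ot x'$, then
$\chi(\sum ef\ot f'e')=1\ot xx'$. The $u_{kl}$ generate $A(K_q)$ as an algebra, so the
image of $\chi$ contains $1\ot A(K_q)$. Since $\chi$ is left $A(P_q)$-linear, it is
surjective.
\end{proof}

This completes the proof of Theorem~\ref{t2}. The matrix $\mathbf v\mathbf v^*$ is a
projection with entries in $A(M_q)$, and its classical limit is a projection
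defining $E$.

\appendix
\section{Straightening a section of the adjoint bundle}\label{app}

We prove Lemma~\ref{straight}. It is enough to find the data for some $c>0$, since
one can then replace $\xi$ and $D$ by $t\xi$ and $D/t$ with $t$ large.

Start with a section transverse to the orbit type strata of $\fk$, so that $0$ is a
regular value of each $\xi_J$. We treat the subsets in order of decreasing
cardinality, allowing $c$ to decrease at each step. Suppose that those preceding
$I$ have been treated. Put $b=\min_{i\notin I}a_i$, with $b=\infty$ if $I$ contains all
indices.

Over $O_I(c)\cap\{b<c\}$ the fields $D^I$ are dictated by (ii). A point there lies in
$O_J(c)$ for some $J\supsetneq I$. For $v\in\fk_I$ the field $D_v^J$ is tangent to $Q_I$,
because $D^J_v\xi=v$. Two choices $J,J'$ give the same field, because the point then
lies in $O_{J\cup J'}(c)$. Over this region and near $Z_I$, the map
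$p'(p)=\exp(-D_{\xi_I(p)})p$ is an equivariant retraction onto $Z_I$. It satisfies
$\zeta_I\circ p'=\zeta_I$, and the $D_v$ are translations in the coordinates $(p',\xi_I)$.

The set $F=Z_I\cap\{b\ge c/2\}$ is compact. By the relative equivariant tubular
neighbourhood theorem, there is an equivariant retraction $p''$ onto $Z_I$, defined
near $F$, which agrees with $p'$ near $F\cap\{b\le3c/4\}$. Take an invariant cutoff
$\chi$ equal to $1$ near $F$, and replace $\zeta_I$ by
$$(1-\chi)\,\zeta_I+\chi\;\zeta_I\circ p''.$$
If the support of $\chi$ is close enough to $F$, nothing changes where $b\le2c/3$.
Elsewhere the change is so small that $b$ stays above $c/2$ and $\xi(Q_I)$ stays in
$\fl_I^\circ$. We extend the new $\xi$ equivariantly to $P$.

Transversality persists. For $I'\subset I$, neither $Q_{I'}$ nor $\xi_{I'}$ has changed.
For $J\not\subset I$, the set $Z_J$ lies over $\{b=0\}$. A set $J$ treated earlier is not
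contained in $I$, so $O_J(c/2)\subset\{b<c/2\}$ and its fields are unaffected.

Near $F$ the translations in the coordinates $(p'',\xi_I)$ now satisfy (i). They agree
with the dictated fields where $b<c/2$. By compactness, for small $c'\le c/2$ the set
$O_I(c')$ is covered by $\{b<c/2\}$ and the image of this neighbourhood of $F$. This
defines $D^I$ over $O_I(c')$, with properties (i) and (ii), and completes the
induction.\qed

\end{document}
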